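\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\RI{\textup{\textbf{R1}}}
\def\RII{\textup{\textbf{R2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof that the Walton--Whittaker tile is aperiodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walton and Whittaker found a decorated hexagon whose edge-to-edge matching rules admit tilings of the plane, none of them periodic. We give a shorter proof of their theorem. Non-periodicity comes from one inequality between the lengths of two straight runs issuing from the same tile, which is proved by taking a smallest counterexample. A valid tiling is obtained from the powers of two dividing three integer coordinates. The argument needs no substitution or deflation, and nothing about the triangles formed by the decorations.
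\end{abstract}

\maketitle

\section{Introduction}

Local rules can forbid every translational symmetry of a tiling. Berger \cite{Ber} first achieved this with thousands of tiles, and Penrose \cite{Pen} did so with two. Socolar and Taylor \cite{ST} needed only one decorated hexagon, with a rule that involves tiles which do not touch. Walton and Whittaker \cite{WW} kept the black lines of that hexagon and replaced its second rule by one that is checked across a single side.

Their tile is a regular hexagon, which we draw with two vertical sides (Figure~\ref{fig:tile}). A horizontal black segment joins these sides above their midpoints, and small black arcs go round the top and bottom vertices. All six endpoints lie at the same distance from the midpoints of their sides, those of each arc being displaced towards the vertex it goes round. The three sides on the left have negative charge and the three on the right have positive charge. The upper left and lower right charges are oriented clockwise, the upper right and lower left ones anticlockwise, and those on the vertical sides have both orientations. An edge-to-edge tiling of the plane by isometric copies of the tile is \emph{valid} if, at every side shared by two tiles:
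\begin{itemize}
\item[\RI] their black lines join up;
\item[\RII] if both charges are oriented clockwise, then their signs differ.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{WW}}]\label{thm:main}
A valid tiling exists, and no valid tiling is invariant under a non-zero translation.
\end{thm}

The proof in \cite{WW} organises the black lines into triangles and infinite lines. It shows that each edge leads to a longer one, since otherwise a spiral of triangles closes up with inconsistent charges. Unbounded triangles, infinite straight lines and infinite lines with a turn are then treated separately. Existence is obtained from a limit of nested patches. Ch\'eritat \cite[Section 6.2]{Che} has recently given another proof of non-periodicity. It rests on his classification of the periodic tilings by an underlying tile, together with a check that the rules survive deflation.

Our proof in Section~\ref{sec:aperiodicity} works with straight runs of tiles alone. We show that, in any direction transverse to a tile's black segment, the run from that tile is no longer than the run in the next direction anticlockwise (Lemma~\ref{lem:runs}). This is a version of the length lemma \cite[Lemma 2.2]{WW}, and the ideas of descent and of an odd cycle of charges are Walton and Whittaker's. The simplification comes from asserting it for all four transverse directions. A single step of descent then proves it, with no need to know that the black lines close into triangles, or which triangles lie inside which. It also applies at both ends of a longest finite run in a periodic tiling. There it produces two black lines that cross, and this replaces the case analysis of infinite lines.

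In Section~\ref{sec:existence} we write down the black lines of a tiling directly, using the $2$-adic description of the Socolar--Taylor pattern developed by Lee and Moody \cite{LM}. Charges are added along a forest, as in \cite[Lemma 3.7]{WW}. Such trees appear earlier in \cite{MW}, and triangles bounded by three different stripes were used to exclude periodicity in a related model in \cite{MBQCS}. All that we use is proved below.

\section{Aperiodicity}\label{sec:aperiodicity}

\subsection{Arrows and charges}
Identify the plane with $\C$ and put $\omega=e^{i\pi/3}$. We may take the tile centres to be the points of the triangular lattice $\Lambda=\Z+\Z\omega$. A \emph{direction} is a power of $\omega$, and a \emph{lattice line} is a line through two neighbouring points of $\Lambda$.

Reflecting the tile in its vertical axis preserves the black lines and the pattern of orientations, and reverses every sign. The tile at $p\in\Lambda$ is therefore specified by a direction $d(p)$ and a sign $c(p)$, and all twelve choices are available. Here $d(p)$ is the direction along the black segment which has the segment to the left of the centre, and $c(p)$ is the charge on the side facing $-d(p)$. The tile described in the introduction has $d=1$ and $c=-1$.

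\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw (30:1.6)--(90:1.6)--(150:1.6)--(210:1.6)--(270:1.6)--(330:1.6)--cycle;
\draw[line width=2pt] (-1.386,0.4)--(1.386,0.4);
\draw[line width=2pt] (0,1.6)++(210:0.4) arc (210:330:0.4);
\draw[line width=2pt] (0,-1.6)++(30:0.4) arc (30:150:0.4);
\node at (120:1.08) {$c$};
\node at (180:1.1) {$c$};
\node at (0:1) {$-c$};
\node at (300:1) {$-c$};
\begin{scope}[xshift=4.7cm]
\fill (0,0) circle (2pt);
\foreach \a in {0,60,240} \draw[->,thick] (\a:0.2)--(\a:1.4);
\foreach \a in {120,180,300} \draw[<-,thick] (\a:0.2)--(\a:1.4);
\node at (0:1.7) {$d$};
\node at (60:1.75) {$\omega d$};
\node at (120:1.75) {$\omega^2 d$};
\end{scope}
\begin{scope}[xshift=8.2cm,yshift=-1.1cm]
\draw[->,thick] (60:0.15)--(60:2.65);
\draw[->,thick] (2.8,0)++(120:2.65)--++(300:2.5);
\draw[->,thick] (2.65,0)--(0.15,0);
\draw[dashed] (2.8,0)--(3.7,0);
\fill (0,0) circle (2pt) node[below] {$p$};
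\fill (60:2.8) circle (2pt) node[above] {$q$};
\fill (2.8,0) circle (2pt) node[below] {$r$};
\end{scope}
\end{tikzpicture}
\caption{Left: the tile, showing only its clockwise charges ($c=-1$, or $c=+1$ for its mirror image). Middle: its arrows. Right: the cycle in the proof of Lemma~\ref{lem:runs}.}
\label{fig:tile}
\end{figure}

Look from the centre of a tile towards one of its sides. Draw an outward arrow across the side if the black line meets it to the left of its midpoint, and an inward arrow otherwise. Neighbouring tiles view their common side from opposite directions, so \RI\ says exactly that they draw the same arrow. A tiling satisfying \RI\ is thus an orientation of the edges of the triangular lattice, with a sign at each point, such that at every $p$:
\begin{itemize}
\item on the line parallel to $d(p)$, the arrows pass through $p$ in direction $d(p)$;
\item on the line parallel to $\omega d(p)$, both arrows leave $p$ (we call $p$ a \emph{source} of this line);
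\item on the line parallel to $\omega^2d(p)$, both arrows enter $p$ (we call $p$ a \emph{sink} of this line).
\end{itemize}

The \emph{successor} of $p$ is the point $p+d(p)$. The next lemma restates the charge transfer property of \cite[Lemmas 2.1 and 3.6]{WW}.

\begin{lemma}\label{lem:charge}
A tiling satisfying \RI\ is valid if and only if, for every $p$ with successor $q$,
\begin{equation}\label{eq:charge}
c(q)=\begin{cases}-c(p)&\text{if }d(q)=\omega^{-2}d(p),\\ \phantom{-}c(p)&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
A tile with data $(d,c)$ has clockwise charge $c$ on the sides facing $-d$ and $\omega^2d$, clockwise charge $-c$ on those facing $d$ and $-\omega^2d$, and no other clockwise charge. So every side by which an arrow enters the tile has a clockwise charge, while among the sides by which an arrow leaves, only that facing $d$ has one. Hence \RII\ concerns just the arrows from a point $p$ to its successor $q$, and requires the side of $q$ facing $p$ to carry the charge $c(p)$. This side carries $-c(q)$ if it faces $-\omega^2d(q)$, that is, if $d(p)=\omega^2d(q)$. Otherwise it carries $c(q)$.
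\end{proof}

\subsection{Comparing runs}
Say that $p$ is \emph{aligned} with a direction $e$ if $d(p)=\pm e$. For any $p$ and $e$, define the length of the \emph{run} from $p$ in direction $e$ by
\[
\ell(p,e)=\min\{n\geq1 : p+ne\text{ is not aligned with }e\},
\]
with $\min\emptyset=\infty$. All the arrows along a run point the same way, because they pass through each of its interior points.

\begin{lemma}\label{lem:runs}
In a valid tiling, if $p$ is not aligned with $e$ then $\ell(p,e)\leq\ell(p,\omega e)$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $(p,e)$ with $m=\ell(p,\omega e)$ as small as possible. Rotate the tiling so that $e=1$. The points $p$, $q=p+m\omega$ and $r=p+m=q+m\omega^{-1}$ form an equilateral triangle (Figure~\ref{fig:tile}).

Since $\ell(p,\omega)=m<\ell(p,1)$, the point $q$ is not aligned with $\omega$, whereas $r$ is aligned with $1$. We have $\ell(q,-\omega)\geq m$ by retracing the run from $p$ to $q$. It follows that $\ell(q,\omega^{-1})\geq m$: otherwise, as $\omega\cdot(-\omega)=\omega^{-1}$, the pair $(q,-\omega)$ would be a smaller counterexample. So each side of the triangle lies in a run, and its arrows all point the same way.

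We now read off these arrows. As $r$ is aligned with $1$, it is a sink of the line $qr$, so that side points from $q$ to $r$. Then $q$ is not a sink of $qr$, so it is not aligned with $1$. Nor is it aligned with $\omega$, and therefore $d(q)=\omega^{-1}$. This makes $q$ a sink of $pq$, so that side points from $p$ to $q$. Then $p$ is not a sink of $pq$, so it is not aligned with $\omega^{-1}$. Nor is it aligned with $1$, and therefore $d(p)=\omega$. This makes $p$ a sink of $rp$, so that side points from $r$ to $p$, and $d(r)=-1$.

Thus taking successors leads from $p$ round the triangle and back to $p$. The direction $d$ changes only at the three corners, each time by the factor $\omega^{-2}$. By \eqref{eq:charge} the sign changes exactly three times, giving $c(p)=-c(p)$, which is absurd.
\end{proof}

\subsection{Excluding periods}
We recall a standard pigeonhole argument (see \cite[Section 11.1]{GS}).

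\begin{lemma}\label{lem:periods}
If some valid tiling has a non-zero period, then some valid tiling is invariant under $N\Lambda$ for an integer $N\geq1$.
\end{lemma}

\begin{proof}
Let $T$ have period $x\neq0$, necessarily in $\Lambda$. Choose $y\in\Lambda$ so far from the line $\R x$ that neighbouring points of $\Lambda$ always lie in equal or consecutive strips $B_k=\Lambda\cap(\R x+[k,k+1)y)$. Each strip is finite modulo $x$, so for some $j<k$ translation by $(k-j)y$ carries the tiles of $B_j$ to those of $B_k$. Repeat the tiles of $B_j\cup\dots\cup B_{k-1}$ with period $(k-j)y$. Every neighbouring pair in the resulting tiling is a translate of a pair in $T$, so it is valid. Its periods include $x$ and $(k-j)y$. These generate a subgroup of finite index $N$ in $\Lambda$, which contains $N\Lambda$.
\end{proof}

\begin{thm}\label{thm:nonperiodic}
No valid tiling has a non-zero period.
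\end{thm}

\begin{proof}
By Lemma~\ref{lem:periods} it suffices to rule out a valid tiling invariant under $N\Lambda$. In such a tiling, $\ell(p,e)\leq N$ whenever $p$ is not aligned with $e$. Choose such a pair with $M=\ell(p,e)$ as large as possible.

We claim that the whole lattice line through $p$ parallel to $d(p)$ consists of points aligned with $d(p)$. One of $\omega e$ and $\omega^2e$ equals $\pm d(p)$; call it $f$. One or two applications of Lemma~\ref{lem:runs} give $\ell(p,f)\geq M$. If the line contained a point not aligned with $f$, then by periodicity it would contain one of the form $p-kf$ with $k\geq1$. For the least such $k$ we would have $\ell(p-kf,f)=k+\ell(p,f)>M$, contrary to the choice of $M$. This proves the claim.

The other end $q=p+Me$ of the run is not aligned with $e$ and has $\ell(q,-e)=M$, so the claim holds for $q$ too. One of $p$, $q$ is a source of the line $pq$ and the other is a sink, so $d(p)$ and $d(q)$ are not parallel. The two lines given by the claim therefore meet at a point of $\Lambda$ aligned with both, which is impossible.
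\end{proof}

\section{Existence}\label{sec:existence}

\subsection{Orienting the lattice}
Give the point $a+b\omega\in\Lambda$ the coordinates
\[
x_0=3b+1,\qquad x_1=3a+1,\qquad x_2=-3a-3b-2,
\]
with indices read modulo $3$. They are non-zero and sum to zero. Along a lattice line parallel to $\omega^i$, the coordinate $x_i$ is constant and the other two are arithmetic progressions with difference $\pm3$. Define the \emph{level} of this line to be the exponent of $2$ in $x_i$. If three non-zero integers with sum zero are divided by their greatest common divisor, exactly one of the quotients is even. So one of the three lattice lines through each point has higher level than the other two. We call it the \emph{top line} of that point.

Let $L$ be a lattice line of level $n$ parallel to $\omega^i$. It is the top line of each of its points at which $2^n\nmid x_{i+1}$. The remaining points occur every $2^n$ steps and alternate between two kinds:
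\begin{itemize}
\item $x_{i+1}\equiv0\pmod{2^{n+1}}$, where the top line is parallel to $\omega^{i+1}$;
\item $x_{i+1}\equiv2^n\pmod{2^{n+1}}$, where $2^{n+1}\mid x_{i+2}$ and the top line is parallel to $\omega^{i+2}$.
\end{itemize}
Orient $L$ so that the points of the first kind are its sinks, those of the second kind are its sources, and the arrows pass through all its other points. Do this for every lattice line.

At a point $p$ with top line parallel to $\omega^j$, the arrows pass through along the top line; let $d(p)=\pm\omega^j$ be their direction. By construction, $p$ is a source of the line parallel to $\omega^{j+1}$ and a sink of the line parallel to $\omega^{j+2}$. Hence \RI\ holds.

\subsection{Adding charges}
Form a directed graph on $\Lambda$ by joining each point $p$ to its successor $q$. The top line of $p$ passes through $q$. So either it is also the top line of $q$, in which case $d(q)=d(p)$, or the top line of $q$ has strictly higher level. A directed cycle would therefore have to move in one direction throughout, so there is none. As each point has only one outgoing edge, any cycle would be directed, and the graph is a forest.

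Choose the sign $c$ arbitrarily at one point of each tree, and extend it along the edges by \eqref{eq:charge}. By Lemma~\ref{lem:charge}, the resulting tiling is valid. Together with Theorem~\ref{thm:nonperiodic}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
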